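\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\asdim}{asdim}

\title{Borel Asymptotic Dimension of Commuting Functions Beyond the Free Part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the graph generated by $n$ commuting bounded-to-one Borel functions has Borel asymptotic dimension at most $n$. No freeness is assumed, and the bound is optimal. This answers a question of Shinko--Weilacher--Yu, which was open even without the Borel requirement. For finite-to-one functions we show that the answer is negative. For $n$ commuting countable-to-one Borel functions, the Borel asymptotic dimension is either infinite or at most $n$, and in the second case the graph is hyperfinite. On the free part, it is finite exactly when the hitting sets assumed by Gao--Hu--Zou exist. The method also shows that bounded-to-one Borel actions of countable submonoids of locally virtually nilpotent groups are hyperfinite.
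\end{abstract}

\maketitle

\section{Introduction}

Many constructions in descriptive combinatorics begin by cutting a Borel graph into bounded regions, only a few of which come close to any one point. Borel asymptotic dimension, introduced by Conley--Jackson--Marks--Seward--Tucker-Drob \cite{CJMST}, measures how well this can be done. For a locally finite graph, its finiteness gives hyperfiniteness as well as bounds on Borel chromatic numbers.

Given Borel functions $f_1,\dots,f_n$ on a standard Borel space $X$, let $G_{f_1,\dots,f_n}$ be the graph that joins each $x$ to those $f_i(x)$ which differ from $x$. Let $E_{f_1,\dots,f_n}$ be its connectedness relation. These graphs go back to Kechris--Solecki--Todorcevic \cite{KST}. When the functions commute, we write $f^a=f_1^{a_1}\cdots f_n^{a_n}$ for $a\in\N^n$, and the \emph{free part} is
$$F(X)=\{x\in X: a\mapsto f^a(x)\text{ is injective on }\N^n\}.$$
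The following is known about commuting functions.
\begin{itemize}
\item The relation $E_{f_1,\dots,f_n}$ is hyperfinite for one countable-to-one function \cite{DJK} and for bijections \cite{JKL,GJ}. For arbitrary Borel functions it need not be hypersmooth \cite{BILV,W2}.
\item For countable-to-one functions, Gao--Hu--Zou \cite{GHZ} proved that the free part has finite Borel asymptotic dimension, assuming that there are forward-independent hitting sets with linear syndeticity.
\item For bounded-to-one functions, Shinko--Weilacher--Yu \cite{SWY} proved that the free part, if nonempty, has Borel asymptotic dimension $n$. They also proved hyperfiniteness on all of $X$, even for countably many functions. See also \cite{W1}.
\end{itemize}

Both dimension theorems concern the free part only. Shinko--Weilacher--Yu \cite[Section~1]{SWY} ask whether every (bounded-to-one) action of a finitely generated commutative monoid on a set has finite asymptotic dimension. The difficulty is that the relations $f^a(x)=f^b(x)$ vary within a connected component, since new ones can appear whenever $x$ moves forward. Our main theorem answers the question, in Borel form and with the optimal bound.

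\begin{theorem}\label{thm:main}
Let $f_1,\dots,f_n$ be commuting bounded-to-one Borel functions on a standard Borel space $X$. Then $G_{f_1,\dots,f_n}$ has Borel asymptotic dimension at most $n$.
\end{theorem}

The translation action of $\Z^n$ attains the bound. The bound itself comes from a dichotomy that holds for all countable-to-one functions. In that generality, \cite{GHZ} needed a strong version of Borel asymptotic dimension to obtain hyperfiniteness. The two versions turn out to agree.

\begin{theorem}\label{thm:dichotomy}
Let $f_1,\dots,f_n$ be commuting countable-to-one Borel functions on a standard Borel space $X$. The Borel asymptotic dimension of $G_{f_1,\dots,f_n}$ equals its strong Borel asymptotic dimension. If it is finite, then it is at most $n$, and $E_{f_1,\dots,f_n}$ is hyperfinite.
\end{theorem}

On the free part we can say which alternative occurs. The next result contains the converse of \cite[Theorem~1.2]{GHZ}. For one function, a characterization by hitting sets is due to Greb\'ik--Higgins \cite{GH}.

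\begin{theorem}\label{thm:hitting}
Let $f_1,\dots,f_n$ be commuting countable-to-one Borel functions on a standard Borel space $X$. The following are equivalent.
\begin{enumerate}[label={\rm(\roman*)}]
\item $G_{f_1,\dots,f_n}\upharpoonright F(X)$ has finite Borel asymptotic dimension.
\item For every $r\ge1$ there is a Borel map $c$ from $F(X)$ to a finite set such that $c(x)\ne c(y)$ whenever $f^a(x)=f^b(y)$ for some distinct $a,b\in\{0,\dots,r\}^n$.
\item For every $r\ge1$ there is a Borel $r$-forward-independent hitting set with syndeticity $2nr$.
\item For every $r\ge1$ there is a Borel $r$-forward-independent hitting set with some finite syndeticity.
\end{enumerate}
\end{theorem}

Our proof of finite dimension does not need the functions to commute exactly, and it gives a new hyperfiniteness theorem.

\begin{theorem}\label{thm:nilpotent}
Let $M$ be a countable submonoid of a locally virtually nilpotent group, acting on a standard Borel space by bounded-to-one Borel functions. Then any finitely many elements of $M$ generate a graph of finite Borel asymptotic dimension, and the equivalence relation generated by $M$ is hyperfinite.
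\end{theorem}

This contains both the hyperfiniteness theorem of \cite{SWY} and the theorem for locally virtually nilpotent groups developed in \cite{JKL,GJ,SS,CJMST}. By a theorem of Grigorchuk \cite{Gri}, it applies to every finitely generated cancellative monoid of polynomial growth.

The last theorem shows the limits of Theorem~\ref{thm:main}. Its first part answers the question of \cite{SWY} negatively when the fibers are unbounded. Here $\log^*$ is the iterated logarithm, and $r$-components are defined in Section~2.3.

\begin{theorem}\label{thm:examples}\leavevmode
\begin{enumerate}[label={\rm(\roman*)}]
\item There are two commuting finite-to-one functions on a countable set that generate a connected graph of infinite asymptotic dimension.
\item There are two commuting bounded-to-one functions on a countable set with the following property. For every $m$ and all sufficiently large $r$, in every cover of their graph by $m$ sets, some set has an $r$-component of diameter at least $\frac15r\log^*r$. In particular, the graph has infinite Assouad--Nagata dimension.
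\end{enumerate}
\end{theorem}

We do not settle whether arbitrary commuting countable-to-one Borel functions generate a hyperfinite relation. That problem remains open when the dimension is infinite.

The main construction attaches a subgroup to each point and each scale. We take the group generated by the labels of short closed walks and enlarge it, by finite index, to its saturation. A saturated subgroup of $\Z^n$ can grow at most $n$ times. Hence, however widely we space $n+2$ scales, every point has the same subgroup at two consecutive ones. Between those scales its forward orbit provides a chart of a fixed coset space, and we choose markers inside the chart.

The idea of running a local algorithm deep in the forward orbit is from \cite{SWY}, building on \cite{Lin,Ber}. That paper also studies local stability of the relations $f^a(x)=f^b(x)$, and obtains a quantitative weakening of finite dimension to which \cite{GMRS} applies. Saturation is what makes our number of scales independent of the radius. For related work on non-free group actions, see \cite{HW}. The reduction to $n+1$ colors adapts the way Borel and classical dimension are compared in \cite{CJMST}.

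\medskip
\noindent\textbf{Organization.}
Section~2 fixes notation and collects the tools. Section~3 proves Theorem~\ref{thm:hitting}. Section~4 constructs the charts and marker regions, and proves Theorems~\ref{thm:main} and~\ref{thm:dichotomy}. Section~5 proves Theorems~\ref{thm:nilpotent} and~\ref{thm:examples}.

\section{Preliminaries}

\subsection{Basics in descriptive set theory}

Our reference is \cite{Kec}. Throughout, $X$ is a standard Borel space with a fixed Borel linear order, which we use to take minima of finite sets. A function is \emph{bounded-to-one} if the sizes of its fibers have a common finite bound.

A countable Borel equivalence relation is \emph{smooth} if it has a Borel selector. It is \emph{hyperfinite} if it is the union of an increasing sequence of Borel equivalence relations with finite classes. Borel subrelations of smooth countable relations are smooth.

By the Luzin--Novikov theorem, quantifiers over the classes of a countable Borel equivalence relation preserve Borelness. We use this without comment. We also use that a Borel graph with all degrees less than $K<\infty$ has a Borel proper $K$-coloring \cite[Proposition~4.6]{KST}.

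\subsection{Monoid actions and labeled walks}\label{sec:setting}

Let $\Gamma$ be a virtually nilpotent group with a finite generating set $S$, and let $M$ be the submonoid generated by $S$. Write $M_t$ for the set of products of at most $t$ elements of $S$. Write $B_t$ for the set of products of at most $t$ elements of $S\cup S^{-1}$.

Until the end of Section~4, $M$ acts on $X$ by countable-to-one Borel functions, $G$ is the graph generated by $S$, and $\rho$ is its graph metric. By the \emph{commuting case} we mean $\Gamma=\Z^n$ and $M=\N^n$, with the standard basis acting by $f_1,\dots,f_n$. There we use additive notation and write $\one=(1,\dots,1)$.

A \emph{walk} is a sequence $x_0,\dots,x_p$ together with elements $e_1,\dots,e_p$ of $\Gamma$. For each $i$ we require an $s\in S$ such that either $e_i=s$ and $x_i=sx_{i-1}$, or $e_i=s^{-1}$ and $x_{i-1}=sx_i$. Consecutive points may be equal. The walk has \emph{length} $p$ and \emph{label} $e_p\cdots e_1$. If $ax=by$ with $a,b\in M_t$, then there is a walk from $x$ to $y$ of length at most $2t$ with label $b^{-1}a$. The next lemma is a converse.

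\begin{lemma}\label{lem:walk}
Suppose that a walk from $x$ to $y$ has length at most $r$ and label $e$. If $m\in\Gamma$ and $mB_r\subseteq M$, then $my=(me)x$.
\end{lemma}

\begin{proof}
Put $m_i=me_p\cdots e_{i+1}\in M$. If $e_i=s$ and $x_i=sx_{i-1}$, then $m_{i-1}=m_is$. If $e_i=s^{-1}$ and $x_{i-1}=sx_i$, then $m_i=m_{i-1}s$. In both cases $m_ix_i=m_{i-1}x_{i-1}$.
\end{proof}

Fix a nilpotent normal subgroup $\Gamma_0$ of finite index in $\Gamma$. In the commuting case take $\Gamma_0=\Gamma$. We use three classical facts, all elementary for $\Z^n$.
\begin{enumerate}[label=(N\arabic*)]
\item For some integer $d$, the ratio $|B_r|/(r+1)^d$ is bounded away from $0$ and $\infty$ \cite{Bass}.
\item For every finite $P\subseteq\Gamma$ there is a polynomial $p$ such that each element of $\langle P\rangle\cap B_\ell$ is a product of at most $p(\ell)$ elements of $P\cup P^{-1}$. See \cite{Osin} for nilpotent groups; the statement passes to finite extensions.
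\item For a subgroup $\Lambda\le\Gamma_0$, the \emph{isolator}
$$I(\Lambda)=\{g\in\Gamma_0:g^j\in\Lambda\text{ for some }j\ge1\}$$
is a subgroup in which $\Lambda$ has finite index \cite[Section~2.3]{LR}.
\end{enumerate}

\begin{lemma}\label{lem:deep}
There is a function $\theta$, bounded by the exponential of a polynomial, such that for every $L$ some $h\in M$ satisfies $hB_L\subseteq M_{\theta(L)}$.
\end{lemma}

\begin{proof}
In the commuting case, $h=L\one$ works. In general we use the semigroup identities of Mal'cev and Neumann--Taylor \cite{NT}. Define words by
$$u_1=xy,\qquad v_1=yx,\qquad u_{i+1}=u_iv_i,\qquad v_{i+1}=v_iu_i.$$
In any group, $u_i$ and $v_i$ agree modulo the $(i+1)$-st term of the lower central series, by induction on $i$. Thus $u_c=v_c$ holds in $\Gamma_0$ for some $c\ge1$. These two words end in different letters. Substituting $a^k$ and $b^k$, where $k=[\Gamma:\Gamma_0]$, we obtain a constant $C\ge1$ with the following property:
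\begin{equation}\label{eq:ore}
\text{for all }a,b\in M_t\text{ there are }a',b'\in M_{Ct}\text{ with }a'a=b'b.
\end{equation}

By induction on $L$, every $g\in B_L$ has the form $a^{-1}b$ with $a,b\in M_{(C+1)^L}$. Indeed, for $s\in S$ we have $a^{-1}bs=a^{-1}(bs)$, and $a^{-1}bs^{-1}=(b'a)^{-1}s'$ whenever $b'b=s's$.

List $B_L$ as $g_1,g_2,\dots$ and put $t_j=(C+1)^{L+j}$. Starting with $h_0=1$, we find $h_j\in M_{t_j}$ with $h_jg_i\in M_{t_j}$ for all $i\le j$. Given $h_j$, write $g_{j+1}=a^{-1}b$ as above. By \eqref{eq:ore} there are $p,p'\in M_{Ct_j}$ with $ph_j=p'a$. Then $h_{j+1}=ph_j$ works, because $h_{j+1}g_{j+1}=p'b$. So we can take $\theta(L)=(C+1)^{L+|B_L|}$, and (N1) gives the required bound.
\end{proof}

For $\Lambda\le\Gamma$, define its \emph{saturation} to be $\Lambda^*=\Lambda\, I(\Lambda\cap\Gamma_0)$. In the commuting case this is the set of integer points in the real span of $\Lambda$.

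\begin{lemma}\label{lem:saturation}
The set $\Lambda^*$ is a subgroup in which $\Lambda$ has finite index. Saturation preserves inclusions and commutes with conjugation. There is a constant $\nu$ such that any increasing sequence of saturations has at most $\nu$ strict inclusions. In the commuting case one can take $\nu=n$.
\end{lemma}

\begin{proof}
The group $\Lambda$ normalizes $I(\Lambda\cap\Gamma_0)$, so the first statement follows from (N3). The second is immediate.

We have $\Lambda^*\cap\Gamma_0=I(\Lambda\cap\Gamma_0)$. A strict inclusion between saturations enlarges either this intersection or the image in $\Gamma/\Gamma_0$. An isolator has no proper finite-index extension in $\Gamma_0$, so in the first case the Hirsch length increases. Take $\nu$ to be the Hirsch length of $\Gamma_0$ plus $[\Gamma:\Gamma_0]-1$.
\end{proof}

\subsection{Borel asymptotic dimension}

\begin{definition}[\cite{CJMST,GHZ}]
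We write $\asdim_B(G)\le m$ if for every $r$ there is a Borel equivalence relation on $X$ whose classes have uniformly bounded $\rho$-diameter, and such that each ball of radius $r$ meets at most $m+1$ classes. The \emph{strong Borel asymptotic dimension} is defined in the same way with smooth equivalence relations. Omitting Borelness gives the classical asymptotic dimension.
\end{definition}

An \emph{$r$-chain} is a finite sequence in which consecutive points are at distance at most $r$. Two points of $Z\subseteq X$ lie in the same \emph{$r$-component} of $Z$ if an $r$-chain in $Z$ joins them. We call $Z$ \emph{$(r,D)$-bounded} if all its $r$-components have diameter at most $D$.

The next two lemmas are standard; see \cite{BD,CJMST}. We include the short proofs.

\begin{lemma}\label{lem:covers}
We have $\asdim_B(G)\le m$ if and only if for every $r$ there is $D$ such that $X$ is a union of $m+1$ Borel $(r,D)$-bounded sets.
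\end{lemma}

\begin{proof}
Given such a cover at scale $2r$, make its members disjoint and take their $2r$-components as classes.

Conversely, take an equivalence relation for the radius $(m+1)r$. Let $C_j(x)$ be the set of classes that meet the ball of radius $jr$ about $x$. For $0\le j\le m+1$ these sets increase and have between $1$ and $m+1$ elements. Hence the sets $U_j=\{x:C_j(x)=C_{j+1}(x)\}$, for $0\le j\le m$, cover $X$. If $x,y\in U_j$ and $\rho(x,y)\le r$, then $C_j(x)\subseteq C_{j+1}(y)=C_j(y)$, and symmetrically. So $C_j$ is constant on each $r$-component of $U_j$, and that component lies within distance $mr$ of a single class.
\end{proof}

\begin{lemma}\label{lem:union}
If $A$ is $(r,D)$-bounded and $A'$ is $(D+2r,D')$-bounded, then $A\cup A'$ is $(r,D'+2D+2r)$-bounded.
\end{lemma}

\begin{proof}
Consider an $r$-chain in $A\cup A'$. If it avoids $A'$, its ends are within distance $D$. Otherwise its successive visits to $A'$ are at most $D+2r$ apart, and its ends are within $D+r$ of the first and last visits.
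\end{proof}

\begin{lemma}\label{lem:smooth}
In the setting of Section~\ref{sec:setting}, every Borel equivalence relation $E$ on $X$ with classes of uniformly bounded diameter is smooth.
\end{lemma}

\begin{proof}
Let $D$ bound the diameters, and choose $h$ with $hB_D\subseteq M$. By Lemma~\ref{lem:walk}, the set $h[x]_E$ is contained in the finite set $\{(hg)x:g\in B_D\}$. Thus $x\mapsto\min h[x]_E$ is an $E$-invariant countable-to-one Borel function. Its fibers form a smooth countable equivalence relation containing $E$.
\end{proof}

We will use the following three results.

\begin{lemma}[{\cite[Lemma~2.9]{GHZ}}]\label{lem:hyp}
A locally countable Borel graph of finite strong Borel asymptotic dimension has a hyperfinite connectedness relation.
\end{lemma}

\begin{theorem}[{\cite[Theorem~7.3]{CJMST}}]\label{thm:CJMST}
Let $G_0\subseteq G_1\subseteq\cdots$ be locally finite Borel graphs on $X$, each of finite Borel asymptotic dimension. Then the connectedness relation of $\bigcup_iG_i$ is hyperfinite.
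\end{theorem}

\begin{theorem}[Linial \cite{Lin}]\label{thm:linial}
For every $\Delta$ there is an integer $C_\Delta$ such that, for each $K\ge2$, there is a rule with the following properties. Given a finite graph of maximum degree at most $\Delta$ whose vertices have distinct labels from $\{1,\dots,K\}$, the rule selects a maximal independent set. Whether a vertex is selected depends only on the isomorphism type of the rooted labeled ball of radius $C_\Delta\log^*K$ about it.
\end{theorem}

\section{Forward-Independent Hitting Sets}

In this section we work in the commuting case and prove Theorem~\ref{thm:hitting}. A point $x$ is free if and only if $f_i(x)$ is free, so $F(X)$ is a union of connected components.

Following \cite{GHZ}, a set $H\subseteq F(X)$ is \emph{$r$-forward-independent} if $f^a(x)\ne f^b(y)$ whenever $x,y\in H$ are distinct and $a,b\in\{0,\dots,r\}^n$ have disjoint supports. It is \emph{hitting with syndeticity $N$} if every $x\in F(X)$ satisfies $f^a(x)\in H$ for some $a\in\N^n$ with $\sum_ia_i\le N$.

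The following lemma will be used again in Section~4.

\begin{lemma}\label{lem:height}
Let $E$ be a countable Borel equivalence relation on $Z$. Let $\eta\colon E\to\Z^d$ be a Borel map with finite range such that $\eta(x,z)=\eta(x,y)+\eta(y,z)$ for equivalent $x,y,z$. Then there is a Borel $\xi\colon Z\to\Z^d$ with finite range such that $\xi(y)-\xi(x)=\eta(x,y)$ whenever $xEy$.
\end{lemma}

\begin{proof}
Let $\xi(x)$ be the lexicographic maximum of $\{\eta(z,x):zEx\}$. The identity holds because the lexicographic order is translation invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hitting}]
(i)$\Rightarrow$(ii). By Lemma~\ref{lem:walk}, every closed walk in $F(X)$ has label $0$. So the label $\eta(x,y)$ of a walk from $x$ to $y$ depends only on its ends. By Lemma~\ref{lem:covers}, partition $F(X)$ into finitely many Borel $(2nr,D)$-bounded sets $U_j$. Lemma~\ref{lem:height}, applied to the $2nr$-components of $U_j$, gives a map $\xi_j$. Put $c(x)=(j,\xi_j(x))$ for $x\in U_j$. If $x,y\in U_j$ and $f^a(x)=f^b(y)$ with $a,b$ as in (ii), then $\xi_j(y)-\xi_j(x)=a-b\ne0$.

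(ii)$\Rightarrow$(iii). Let $c$ take values in $\{1,\dots,K\}$. Join distinct $p,q\in\N^n$ if $\|p-q\|_\infty\le r$. For each $x\in F(X)$, the map $p\mapsto c(f^p(x))$ properly colors this graph. Build a maximal independent set $I_x$ in $K$ stages: at stage $j$, add every point of color $j$ that has no previously added neighbor. For $p\ge Kr\one$, whether $p\in I_x$ is determined, in a translation-invariant way, by the colors within $\ell^\infty$-distance $Kr$ of $p$.

Put $N=(K+1)r$ and $H=\{x\in F(X):N\one\in I_x\}$. Then $f^a(x)\in H$ if and only if $N\one+a\in I_x$. Maximality of $I_x$ at $(N+r)\one$ gives such an $a$ in $\{0,\dots,2r\}^n$. So $H$ has syndeticity $2nr$.

Suppose that distinct $x,y\in H$ satisfy $f^a(x)=f^b(y)$, where $a,b\in\{0,\dots,r\}^n$ have disjoint supports. Then $a\ne b$, and $f^p(y)=f^{p+a-b}(x)$ for all $p\ge r\one$. It follows that $I_x$ contains the adjacent points $N\one$ and $N\one+a-b$, a contradiction.

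(iii)$\Rightarrow$(iv) is trivial.

(iv)$\Rightarrow$(ii). Let $H$ have syndeticity $N$. Let $c(x)$ be the lexicographically least $p$ with $\sum_ip_i\le N$ and $f^{p+r\one}(x)\in H$. Suppose that $f^a(x)=f^b(y)$ as in (ii), and that $c(x)=c(y)=p$. Put $x'=f^{p+r\one}(x)$ and $y'=f^{p+r\one}(y)$, and let $u$ be the coordinatewise minimum of $a$ and $b$. Then $f^{a-u}(x')=f^{b-u}(y')$. Freeness gives $x'\ne y'$, which contradicts the independence of $H$.

(iii)$\Rightarrow$(i). Choose $a(x)$ in a Borel way with $\sum_ia_i(x)\le2nr$ and $\sigma(x):=f^{a(x)+r\one}(x)\in H$. The fibers of $\sigma$ have diameter at most $6nr$. If $\rho(x,y)\le r$, Lemma~\ref{lem:walk} gives $\sigma(y)=f^p(x)$ for some $p\in\{0,\dots,(2n+2)r\}^n$. By freeness and independence, distinct exponents $p$ with $f^p(x)\in H$ are at $\ell^\infty$-distance greater than $r$. So $\sigma$ takes at most $(2n+2)^n$ values on each ball of radius $r$.
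\end{proof}

\section{Structural Theorems}

We return to the general setting of Section~\ref{sec:setting} and work on all of $X$.

\subsection{Stable points and charts}

Let $P_t(x)\subseteq B_t$ be the set of labels of closed walks at $x$ of length at most $t$. It is closed under inverses. Put
$$V_t(x)=\langle P_t(x)\rangle^*.$$
For fixed $t$, this is a Borel function of $x$ with finitely many values. For fixed $x$, it increases with $t$.

\begin{definition}
For $t\le T$, the set of points that are \emph{stable from $t$ to $T$} is
$$X_{t,T}=\{x\in X:V_t(x)=V_T(x)\}.$$
\end{definition}

These sets shrink as $T$ grows. However, Lemma~\ref{lem:saturation} shows that for \emph{every} choice of $t_0\le\dots\le t_{\nu+1}$,
\begin{equation}\label{eq:cover}
X=X_{t_0,t_1}\cup X_{t_1,t_2}\cup\dots\cup X_{t_\nu,t_{\nu+1}}.
\end{equation}

The next lemma assigns to each stable point a copy of a large ball of $\Gamma/V_t(x)$ inside $X$. The copies assigned to nearby stable points agree exactly.

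\begin{lemma}\label{lem:charts}
Fix $t,r\ge1$. For every sufficiently large $L$ there are an integer $T\ge t+2r$ and maps $\varphi_x\colon B_L\to X$, depending in a Borel way on $x\in X_{t,T}$, with the following properties.
\begin{enumerate}[label={\rm(\alph*)}]
\item $\rho(x,\varphi_x(g))\le T$.
\item $\varphi_x(g)=\varphi_x(g')$ if and only if $gV_t(x)=g'V_t(x)$.
\item Let $x,y\in X_{t,T}$, and suppose that a walk from $x$ to $y$ has length at most $r$ and label $e$. Then $V_t(y)=eV_t(x)e^{-1}$, and $\varphi_y(g)=\varphi_x(ge)$ whenever $g,ge\in B_L$.
\end{enumerate}
For fixed $t$ and $r$, the number $T$ is bounded by the exponential of a polynomial in $L$.
\end{lemma}

\begin{proof}
There are finitely many sets $P\subseteq B_t$. So there is one $q$ with $\langle P\rangle^*\subseteq B_q\langle P\rangle$ for all of them, and one polynomial $p$, with coefficients in $\N$, that works in (N2) for all of them. Let $L\ge q+r$, and put
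$$L'=2L+t\,p(4L),\qquad T=\max\{t+2r,\ 2\theta(L')\}.$$
Choose $h$ with $hB_{L'}\subseteq M_{\theta(L')}$ by Lemma~\ref{lem:deep}.

Fix $x\in X_{t,T}$, and write $\Lambda=\langle P_t(x)\rangle$ and $V=V_t(x)$. We first show that, for $\gamma,\gamma'\in B_{2L}$,
\begin{equation}\label{eq:sandwich}
\gamma\Lambda=\gamma'\Lambda
\quad\Longrightarrow\quad (h\gamma)x=(h\gamma')x
\quad\Longrightarrow\quad \gamma V=\gamma'V.
\end{equation}
For the first implication, write $\gamma'=\gamma u_1\cdots u_j$ with $u_i\in P_t(x)$ and $j\le p(4L)$. For each $i\le j$, the element $m=h\gamma u_1\cdots u_{i-1}$ satisfies $mB_t\subseteq hB_{L'}\subseteq M$. Lemma~\ref{lem:walk} therefore gives $mx=(mu_i)x$. For the second implication, the equality $(h\gamma)x=(h\gamma')x$ yields a closed walk at $x$ of length at most $2\theta(L')\le T$ with label $\gamma'^{-1}\gamma$. This label belongs to $V_T(x)=V$.

For $g\in B_L$, define
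$$W_x(g)=\{(h\gamma)x:\gamma\in gV\cap B_{2L}\},\qquad \varphi_x(g)=\min W_x(g).$$
Property (a) holds because $h\gamma\in M_{\theta(L')}$. The nonempty finite set $W_x(g)$ depends only on the coset $gV$, and by \eqref{eq:sandwich} different cosets give disjoint sets. This proves (b).

By the choice of $q$, every left coset of $\Lambda$ contained in $gV$ meets $B_{L+q}$. So \eqref{eq:sandwich} also gives
\begin{equation}\label{eq:small}
W_x(g)=\{(h\gamma)x:\gamma\in gV\cap B_{L+q}\}.
\end{equation}

Now let $y$ and $e$ be as in (c). Going from $y$ to $x$, around a closed walk, and back shows that $eP_t(x)e^{-1}\subseteq P_{t+2r}(y)$. Hence
$$eV_t(x)e^{-1}\subseteq V_T(y)=V_t(y),$$
and equality follows by symmetry.

Let $g,ge\in B_L$. By \eqref{eq:small} for $y$, each element of $W_y(g)$ is $(h\gamma)y$ for some $\gamma\in gV_t(y)\cap B_{L+q}$. Since $\gamma B_r\subseteq B_{2L}$, Lemma~\ref{lem:walk} gives $(h\gamma)y=(h\gamma e)x$. Moreover $\gamma e\in geV_t(x)\cap B_{2L}$. Thus $W_y(g)\subseteq W_x(ge)$. The reversed walk gives the other inclusion, and (c) follows.
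\end{proof}

\subsection{Marker regions}

We now choose a marker in each chart. Points with the same marker will form a region. This is the only step that uses a bound on the fibers.

\begin{lemma}\label{lem:markers}
Suppose that the elements of $S$ act by bounded-to-one functions. There is a constant $\kappa$, depending only on $\Gamma$ and $S$, with the following property. For all $t,r\ge1$ there are $T\ge t$ and a Borel map $\sigma\colon X_{t,T}\to X$ such that $\rho(x,\sigma(x))\le T$ for all $x$, and $\sigma$ takes at most $\kappa$ values on any subset of $X_{t,T}$ of diameter at most $r$.
\end{lemma}

\begin{proof}
By (N1), choose $\kappa$ with $|B_{3r}|\le\kappa|B_{\lfloor r/2\rfloor}|$ for all $r$. Let $\Delta\ge1$ bound the degrees of $G$.

Fix $t$ and $r$. For large $L$, take $T$ and $\varphi_x$ from Lemma~\ref{lem:charts}, and set
$$K=(\Delta+1)^{2T},\qquad R=C_{|B_r|}\log^*K,$$
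where the constant comes from Theorem~\ref{thm:linial}. The bound on $T$ gives $\log^*K\le\log^*L+O(1)$ as $L\to\infty$. So we can fix $L$ such that
\begin{equation}\label{eq:room}
r(R+3)\le L.
\end{equation}
Balls of radius $2T$ in $G$ have at most $K$ points. Hence there is a Borel map $c\colon X\to\{1,\dots,K\}$ that separates distinct points at distance at most $2T$.

For $x\in X_{t,T}$, define a finite graph $Y_x$ on $\varphi_x(B_L)$. It joins $\varphi_x(g)$ to $\varphi_x(\delta g)$ whenever $\delta\in B_r$, both $g$ and $\delta g$ lie in $B_L$, and the two points differ. By (b), the point $\varphi_x(\delta g)$ is determined by $\delta$ and the point $\varphi_x(g)$. Therefore $Y_x$ has maximum degree at most $|B_r|$. It also follows that, for $g\in B_{L-r}$,
\begin{equation}\label{eq:neighbors}
\text{the closed neighborhood of $\varphi_x(g)$ in $Y_x$ is }\varphi_x(B_rg).
\end{equation}
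By (a), the map $c$ is injective on $Y_x$. Let $I_x$ be the maximal independent set that Theorem~\ref{thm:linial} selects from $(Y_x,c)$. Put
$$\sigma(x)=\min\bigl(I_x\cap\varphi_x(B_r)\bigr).$$
The intersection is nonempty by maximality. The map $\sigma$ is Borel, and $\rho(x,\sigma(x))\le T$.

Let $x,y\in X_{t,T}$ be joined by a walk from $x$ to $y$ of length at most $r$ with label $e$. Write $\sigma(y)=\varphi_y(g)=\varphi_x(ge)$ with $g\in B_r$. By (c), \eqref{eq:room} and \eqref{eq:neighbors}, the balls of radius $R$ about this point in $Y_x$ and in $Y_y$ are the same graph, on the vertex set
$$\varphi_y(B_{rR}\,g)=\varphi_x(B_{rR}\,ge).$$
They also carry the same labels. Hence $\sigma(y)\in I_x\cap\varphi_x(B_{2r})$.

It remains to bound the size of this set. Represent its points as $\varphi_x(g_i)$ with $g_i\in B_{2r}$. Independence gives $g_ig_j^{-1}\notin B_r$ for $i\ne j$. So the sets $B_{\lfloor r/2\rfloor}g_i$ are pairwise disjoint subsets of $B_{3r}$, and there are at most $\kappa$ of them.
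\end{proof}

\begin{theorem}\label{thm:finite}
If the elements of $S$ act by bounded-to-one functions, then $\asdim_B(G)<\infty$.
\end{theorem}

\begin{proof}
Fix $r$ and let $t_0=1$. For $i=0,\dots,\nu$, apply Lemma~\ref{lem:markers} to $t_i$ and $2r$. This gives $t_{i+1}$ and a map $\sigma_i$ on $X_{t_i,t_{i+1}}$. By \eqref{eq:cover}, each $x$ has a least index $i(x)$ with $x\in X_{t_{i(x)},t_{i(x)+1}}$. The fibers of the Borel map
$$x\longmapsto\bigl(i(x),\sigma_{i(x)}(x)\bigr)$$
have diameter at most $2t_{\nu+1}$. Each ball of radius $r$ meets at most $(\nu+1)\kappa$ of them, and this number does not depend on $r$.
\end{proof}

\subsection{The optimal number of colors}

For the rest of this section we are in the commuting case, and the functions are only assumed to be countable-to-one. The next lemma cuts bounded sets of stable points into smaller pieces. It is essential that the new bound $\beta$ does not depend on the old bound $D$.

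\begin{lemma}\label{lem:refine}
For all $t,s\ge1$ there is $\beta=\beta(t,s)$ with the following property. For every $D$ and all sufficiently large $T$, each Borel $(s,D)$-bounded set $Z\subseteq X_{t,T}$ is a union of $n+1$ Borel $(s,\beta)$-bounded sets.
\end{lemma}

\begin{proof}
There are finitely many possible values $V$ of $V_t(x)$. For each of them, $\Z^n/V$ is free abelian of rank at most $n$. Give it the word metric defined by the image of $S$. Its classical asymptotic dimension is at most $n$ \cite{BD}. So we can color it with $n+1$ colors, each color class being $(s,R)$-bounded. Choose one $R$ that works for all $V$.

Apply Lemma~\ref{lem:charts} to $t$, $s$ and a sufficiently large $L\ge R+s$. This gives a number $T_1$ and charts $\varphi_x$ on $X_{t,T_1}$. Put $\beta=2T_1$.

We may assume $D\ge s$. Let $T\ge\max\{T_1,3D\}$, and let $Z\subseteq X_{t,T}\subseteq X_{t,T_1}$ be as in the statement. By (c), the function $V_t$ is constant on each $s$-component of $Z$. We can therefore treat its values separately, and assume that $V_t=V$ on $Z$.

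For $x,y$ in the same $s$-component of $Z$, put $\eta(x,y)=e+V$, where $e$ is the label of a walk from $x$ to $y$ of length at most $D$. Every closed walk of length at most $3D$ at a point of $Z$ has its label in $V$. Hence $\eta$ is well defined and additive, and it has finite range. Let $\xi\colon Z\to\Z^n/V$ be given by Lemma~\ref{lem:height}. Give $x$ the color of $\xi(x)$.

Let $x_0,\dots,x_p$ be a monochromatic $s$-chain in $Z$. Let $e_i$ be the label of a walk from $x_i$ to $x_{i+1}$ of length at most $s$. The points $\xi(x_i)$ form a monochromatic $s$-chain in $\Z^n/V$. So there are $g_i\in B_R$ with
$$\xi(x_0)-\xi(x_i)=g_i+V.$$
Then $g_{i+1}+e_i+V=g_i+V$, and properties (c) and (b) give
$$\varphi_{x_{i+1}}(g_{i+1})=\varphi_{x_i}(g_{i+1}+e_i)=\varphi_{x_i}(g_i).$$
By (a), all the $x_i$ are within distance $T_1$ of this one point. Thus $\rho(x_0,x_p)\le\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
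The two dimensions agree by Lemma~\ref{lem:smooth}. If they are finite, Lemma~\ref{lem:hyp} gives hyperfiniteness.

Suppose that $\asdim_B(G)\le m<\infty$, and fix $r\ge1$. We choose $t_0\le\dots\le t_{n+1}$ and bounds $D_i$ such that
$$Z_i=\bigcup_{j<i}X_{t_j,t_{j+1}}$$
is a union of $n+1$ Borel $(r,D_i)$-bounded sets. Start with $t_0=1$ and $D_0=0$.

Given $t_i$ and $D_i$, put $d_0=D_i$, and for $j=0,\dots,m$ define
$$s_j=d_j+2r,\qquad d_{j+1}=\beta(t_i,s_j)+2d_j+2r.$$
By Lemma~\ref{lem:covers}, there is $D$ such that $X$ is covered by Borel $(s_m,D)$-bounded sets $U_0,\dots,U_m$. Since $s_j\le s_m$, the set $U_j$ is $(s_j,D)$-bounded.

Now choose $t_{i+1}\ge t_i$ large enough for Lemma~\ref{lem:refine} to apply to $t_i$, $s_j$ and $D$ for every $j\le m$. Then $U_j\cap X_{t_i,t_{i+1}}$ is a union of $n+1$ Borel $(s_j,\beta(t_i,s_j))$-bounded sets. Add these sets, color by color, to the cover of $Z_i$, taking $j=0,\dots,m$ in order. By Lemma~\ref{lem:union}, after step $j$ each color is $(r,d_{j+1})$-bounded. So $D_{i+1}=d_{m+1}$ works.

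By \eqref{eq:cover} we have $Z_{n+1}=X$. Lemma~\ref{lem:covers} now gives $\asdim_B(G)\le n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]Combine Theorems~\ref{thm:finite} and~\ref{thm:dichotomy}.
\end{proof}

\begin{remark}
Every diameter bound in the proof of Theorem~\ref{thm:main} depends only on $n$, $r$ and the bound on the fibers. The components of a bounded-to-one action are countable, so the theorem can be applied to each component of such an action on an arbitrary set. Thus every bounded-to-one action of a commutative monoid with $n$ generators has classical asymptotic dimension at most $n$. This is the form in which \cite{SWY} poses the question.
\end{remark}

\section{Applications and Examples}

\subsection{Hyperfiniteness}

\begin{proof}[Proof of Theorem~\ref{thm:nilpotent}]
A finite set $S\subseteq M$ generates a virtually nilpotent group. By Theorem~\ref{thm:finite}, the graph generated by $S$ has finite Borel asymptotic dimension, and it has bounded degree. Exhaust $M$ by an increasing sequence of finite sets and apply Theorem~\ref{thm:CJMST}.
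\end{proof}

Since freeness is not required, the conclusion passes to quotients of $M$. Every countable commutative monoid is a quotient of $\bigoplus_\N\N\subseteq\bigoplus_\N\Z$. This is how Theorem~\ref{thm:nilpotent} contains the hyperfiniteness theorem of \cite{SWY}, including the noncancellative case.

\subsection{Unbounded fibers and the size of the regions}

Both examples use finite words. Let $f$ delete the first letter of a word and let $g$ delete the last. Each edge of $G_{f,g}$ adds or removes one end letter. Hence
\begin{equation}\label{eq:factor}
\rho(u,v)<|u|\quad\Longrightarrow\quad
\text{$u$ and $v$ have a common factor of length at least }|u|-\rho(u,v),
\end{equation}
where a \emph{factor} is a block of consecutive letters.

Put $\operatorname{tow}_0(q)=q$ and $\operatorname{tow}_{i+1}(q)=2^{\operatorname{tow}_i(q)}$. The following is the shift graph argument of Erd\H os--Hajnal \cite{EH}, which also underlies the lower bound in \cite{Lin}.

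\begin{lemma}\label{lem:shift}
Let $N>\operatorname{tow}_{L-1}(mL)$. Color the strictly increasing words of length $L$ over $\{1,\dots,N\}$ with $m$ colors. Then there is a strictly increasing word of length $2L$ whose factors of length $L$ all have the same color.
\end{lemma}

\begin{proof}
Say that $i_2\cdots i_{j+1}$ \emph{follows} $i_1\cdots i_j$ when $i_1<\dots<i_{j+1}$. Call a coloring \emph{proper} if it separates all such pairs.

Suppose that the conclusion fails. Then a monochromatic sequence of words, each following the previous one, has at most $L$ terms. Assign to each word its color together with the length of the longest such sequence ending at it. This is a proper coloring with $mL$ colors.

A proper coloring of the words of length $j\ge2$ with $q$ colors yields a proper coloring of the words of length $j-1$ with $2^q$ colors: assign to a word the set of colors of its increasing one-letter extensions to the right. Indeed, the color of $i_1\cdots i_j$ belongs to the set assigned to $i_1\cdots i_{j-1}$, but not to the set assigned to $i_2\cdots i_j$.

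After $L-1$ such steps we have an injective coloring of $N$ letters with $\operatorname{tow}_{L-1}(mL)$ colors, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
(i) Let $X$ consist of the pairs $(N,u)$, where $N\ge1$ and $u$ is a word over $\{1,\dots,N\}$. If $u$ is nonempty, let $f$ and $g$ act on $u$ as above. Put
$$f(N,\varnothing)=g(N,\varnothing)=(N+1,\varnothing).$$
These functions commute and are finite-to-one, and their graph is connected. The estimate \eqref{eq:factor} still holds, since a path of length less than $|u|$ starting at $(N,u)$ never reaches an empty word.

Take any finite coloring of $X$ and any $L$. Apply Lemma~\ref{lem:shift} with $N$ large. The resulting factors form a monochromatic $2$-chain. Its first and last words have no letter in common, so they are at distance at least $L$. Hence $X$ is not a finite union of $(2,D)$-bounded sets for any $D$, and its asymptotic dimension is infinite.

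(ii) Let $X$ be the set of finite binary words, with $f$ and $g$ fixing the empty word. They commute and are at most $3$-to-one. For large $r$, put
$$q=\lfloor(r-6)/4\rfloor,\qquad b=2q+3,\qquad L=\lfloor\tfrac12\log^*r\rfloor.$$
Then $r/2-2\le b\le r/2$. For fixed $m$ and all large $r$, we have $2^q>\operatorname{tow}_{L-1}(mL)$.

Encode an alphabet of $2^q$ letters by the blocks
$$110\,\varepsilon_10\,\varepsilon_20\cdots\varepsilon_q0\qquad(\varepsilon_i\in\{0,1\}),$$
each of length $b$. In a concatenation of blocks, the factor $11$ occurs only at the start of a block.

A cover of $X$ by $m$ sets induces an $m$-coloring of the encoded words. By Lemma~\ref{lem:shift}, one of the sets contains a $2b$-chain, hence an $r$-chain, whose ends $u$ and $v$ encode words of length $L$ with no common letter. A common factor of $u$ and $v$ of length $2b$ would contain a whole block of $u$, and this would also be a block of $v$. So there is no such factor, and \eqref{eq:factor} gives
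$$\rho(u,v)\ge(L-2)b\ge\tfrac15\,r\log^*r$$
for all large $r$. Finite Assouad--Nagata dimension would require a bound linear in $r$ for some fixed $m$.
\end{proof}

\end{document}
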